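\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem*{Mthm}{Main Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Brnr}{\mathrm{Br}_{\mathrm{nr}}}
\newcommand{\SLn}{\mathrm{SL}_n}
\newcommand{\tor}{\mathrm{tor}}
\newcommand{\ssu}{\mathrm{ssu}}
\newcommand{\torf}{\mathrm{torf}}
\newcommand{\f}{\mathrm{f}}
\newcommand{\un}{\mathrm{u}}

\title{Weak approximation for homogeneous spaces:\\
a short proof of the reduction to finite stabilizers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A theorem of Lucchini Arteche says that the Brauer-Manin obstruction
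controls weak approximation on $G/H$ as soon as it does so on $\SLn/F$,
for a suitable finite group $F$ which is an extension of the component
group of $H$ by an abelian group. We prove this theorem with a single
auxiliary variety. An averaging argument takes the place of Ono's Lemma
and of its equivariant version.

\medskip
{\bf MSC classes (2020):} 14M17, 14G05, 14G12.
\end{abstract}

\section{Introduction}

Let $G$ be a connected linear algebraic group over a number field $k$ and
let $H$ be a $k$-subgroup. The rational points of $V=G/H$ are not always
dense in the product of the sets $V(k_v)$, and a conjecture of
Colliot-Th\'el\`ene predicts that the \emph{Brauer-Manin obstruction}
accounts for every such failure of weak approximation. This is known for
trivial $H$ by the work of Sansuc \cite{San81} and for connected $H$ by
that of Borovoi \cite{Bor96}. For finite $H$ the conjecture contains the
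inverse Galois problem. It remains open, in spite of the progress made in
\cite{Har07}, \cite{HW20} and \cite{Dem26}. Lucchini Arteche showed in
\cite{LA} that the finite case implies all the others.

\begin{Mthm}[Consequence of Theorem \ref{main}]
If the Brauer-Manin obstruction to weak approximation is the only one for
all quotients $\SLn/F$ by finite $k$-subgroups, then it is the only one
for all quotients $G/H$ of connected linear $k$-groups.
\end{Mthm}

We give a new proof of the precise form of this result
\cite[Thm.~14]{LA}, in which a given $G/H$ requires only one group $F$,
an extension of the component group of $H$ by an abelian group.

The original proof goes from $G/H$ to $\SLn/F$ through six intermediate
homogeneous spaces. Its central step is a stable birational equivalence,
for which the stabilizer has first to be enlarged by means of an
equivariant version of Ono's Lemma, deduced from Artin's induction
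theorem. Demarche and Lucchini Arteche \cite{DLA19} extended this method,
Ono's Lemma included, to spaces without a rational point. We do not
consider those here.

Our starting point is that stable birationality is more than one needs.
A rational section is enough, and it can be found without enlarging the
stabilizer in this way. After replacing $G$ by a standard cover, we build
one diagram
\[
G/H\ \xleftarrow{\ p\ }\ W\ \xrightarrow{\ q\ }\ \SLn/F
\]
in which $p$ has a rational section and the fibers of $q$ satisfy weak
approximation. Local points are lifted by the section, approximated in
$\SLn/F$, and then approximated in a fiber of $q$. We need no form of
Ono's Lemma, no No-name Lemma and no stable birational equivalence. The
one substantial arithmetic input, Theorem \ref{borovoi} below, is a
result of Borovoi on connected stabilizers which is used in the same way
in \cite{LA}. No result of \cite{LA} or \cite{DLA19} is assumed.

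Several of the ideas have earlier sources. Fibrations like $q$ come from
\cite{Bor96} and from step 1 of the proof in \cite{LA}. The cover of $G$
is a quasi-trivial group in the sense of Colliot-Th\'el\`ene \cite{CT08}.
Finite subgroups meeting every component of a group go back to Borel and
Serre \cite{BS64} (see also \cite{Bri15}). The reduction of torsors to
finite subgroups is due to Chernousov, Gille and Reichstein
\cite{CGR06,CGR08} (see also \cite{LA15}). Over an algebraically closed
field, Linh and Wang \cite[Lem.~2.3]{LW26} deduce from it a rational
section of a map $G/F\to G/H$, in order to compare unramified Brauer
groups. What we add is the use of such a section in place of the chain of
reductions in \cite{LA}, together with a short direct construction of it.

Section \ref{prelim} contains the notations and three lemmas. Section
\ref{torsors} produces the finite group by taking two barycenters. The
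theorem is proved in section \ref{proof}, and section \ref{uncond}
records an application.

\section{Notations and preliminaries}\label{prelim}

Throughout, $k$ is a number field and $\Omega$ is its set of places. For
a field $K\supset k$ we fix an algebraic closure $\bar K\supset\bar k$
and put $\Gamma_K=\mathrm{Gal}(\bar K/K)$. For a $k$-variety $V$, the set
$V(k_\Omega)=\prod_{v\in\Omega}V(k_v)$ carries the product topology.

\subsection{The Brauer-Manin obstruction}

Let $V$ be a smooth geometrically integral $k$-variety and let
$\Brnr V$ be the Brauer group of a smooth compactification of $V$. We
write $V(k_\Omega)^\Br$ for the set of $(x_v)\in V(k_\Omega)$ such that
$\sum_v\mathrm{inv}_v\,\alpha(x_v)=0$ for all $\alpha\in\Brnr V$. This is
a closed set containing $V(k)$. As in \cite{LA}, we say that $V$
\emph{satisfies BM-WA} when $V(k)$ is dense in it. The next lemma is
standard.

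\begin{lem}\label{BM}
\begin{itemize}
\item[(i)] A morphism $f:U\to B$ of smooth geometrically integral
$k$-varieties maps $U(k_\Omega)^\Br$ into $B(k_\Omega)^\Br$.
\item[(ii)] If $U$ is a dense open subset of $V=G/H$, with $G$ connected
and linear, then $U(k_\Omega)^\Br$ is dense in $V(k_\Omega)^\Br$.
\end{itemize}
\end{lem}

\begin{proof}
By resolution of singularities, $f$ extends to suitable smooth
compactifications. Hence $f^*\Brnr B\subset\Brnr U$, which gives (i).

In (ii) we have $\Brnr U=\Brnr V$. Since $V$ is geometrically
unirational, this group is finite modulo $\Br\,k$ \cite[\S14.1]{CTS21}.
Let $\alpha_1,\dots,\alpha_r$ be representatives. For every $v$, their
evaluation maps are locally constant on $V(k_v)$, and $U(k_v)$ is dense
in $V(k_v)$. So each coordinate of a family in $V(k_\Omega)^\Br$ can be
replaced by an arbitrarily close point of $U(k_v)$ without changing the
values of the $\alpha_i$.
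\end{proof}

\subsection{Homogeneous spaces}

We keep the notations of \cite{LA}. For a linear group $H$, let $H^\circ$
be the identity component, $H^\un$ its unipotent radical and $H^\tor$ the
largest quotient torus of $H^\circ$. Put
\[
H^\f=H/H^\circ,\qquad H^\ssu=\ker[H^\circ\to H^\tor],\qquad
H^\torf=H/H^\ssu.
\]
Thus $H^\torf$ is an extension of $H^\f$ by $H^\tor$. A group is \emph{of
ssu type} if it is connected and has no nontrivial geometric character;
$H^\ssu$ is such a group. A connected group $G$ is \emph{simply
connected} if $G/G^\un$ is semisimple and simply connected. A
\emph{quasi-split} torus $P$ is a product of Weil restrictions of
$\mathbb{G}_{\mathrm m}$. It satisfies $H^1(k,P)=0$ and, being open in an
affine space, it has weak approximation.

\begin{thm}[Borovoi, {\cite[Prop.~3.4]{Bor96}}]\label{borovoi}
Let $Y$ be a homogeneous space of a simply connected $k$-group, with
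geometric stabilizers of ssu type. If $Y(k_v)\neq\emptyset$ for every
archimedean $v$, then $Y(k)$ is nonempty and dense in $Y(k_\Omega)$.
\end{thm}

This extends at once to a slightly larger class of acting groups.

\begin{lem}\label{fibers}
Let $G=\tilde G\rtimes P$ with $\tilde G$ simply connected and $P$ a
quasi-split torus. Let $Y$ be a homogeneous space of $G$ with geometric
stabilizers of ssu type. Then $Y(k)$ is dense in $\prod_{v\in S}Y(k_v)$
for every finite set $S\subset\Omega$ containing the archimedean places.
\end{lem}

\begin{proof}
The stabilizers have trivial image in $P$. So over $\bar k$ the
$\tilde G$-orbits are the fibers of a $G$-equivariant map
$Y_{\bar k}\to P_{\bar k}$. In particular they are closed, and
$P(\bar k)$ permutes them simply transitively. As $H^1(k,P)=0$, one of
them is $\Gamma_k$-stable and defines a $k$-subvariety $Y_0$. The action
map $P\times Y_0\to Y$ is an isomorphism, because over $\bar k$ it is the
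quotient of the product isomorphism $P\times\tilde G\to G$ by the
stabilizer of a point of $Y_0$. If $\prod_{v\in S}Y(k_v)$ is nonempty, we
conclude by Theorem \ref{borovoi} for $Y_0$ and weak approximation
for $P$.
\end{proof}

Every connected group is covered by a group of this class. Finer
statements can be found in \cite{CT08}, but the one we need has a direct
proof.

\begin{lem}\label{cover}
For every connected linear $k$-group $G$ there is a surjective
homomorphism $\tilde G\rtimes P\to G$ with connected kernel, where
$\tilde G$ is simply connected and $P$ is a quasi-split torus.
\end{lem}

\begin{proof}
Choose a Levi decomposition $G=G^\un\rtimes L$ and a maximal $k$-torus
$T$ of $L$. Let $\tilde L$ be the simply connected cover of the derived
group of $L$, put $\tilde G=G^\un\rtimes\tilde L$, and let
$\rho:\tilde G\to G$ be the natural map. Conjugation by $T$ lifts to
$\tilde G$, and
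\[
\tilde G\rtimes T\to G,\qquad (g,t)\mapsto\rho(g)t,
\]
is a surjective homomorphism. As a variety, its kernel is isomorphic to
$\rho^{-1}(T)$. This is a maximal torus of $\tilde L$, hence connected.

Now let $k'/k$ be a finite extension splitting $T$ and put
$P=R_{k'/k}(T_{k'})$. The norm $P\to T$ is surjective with connected
kernel, since over $\bar k$ it is the product map $T^{[k':k]}\to T$. The
composite $\tilde G\rtimes P\to\tilde G\rtimes T\to G$ has the required
properties.
\end{proof}

\section{Reduction of torsors revisited}\label{torsors}

The following proposition is a weak form of known results (cf.\
\cite[Prop.~3.1]{CGR08}, \cite{LA15}). We allow the finite group to
depend on the torsor and ask for no bound on its order. The proof then
comes down to an elementary fact:
\begin{quote}
$(*)$ \emph{A group acting by affine maps, with finite orbits, on a
nonempty affine space over $\Q$ has a fixed point, namely the barycenter
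of any orbit.}
\end{quote}

\begin{pro}\label{key}
Let $E$ be a linear $k$-group whose identity component is a torus $T$.
Let $K/k$ be a field extension and $X$ a right $E$-torsor over $K$. Then
there is a finite $k$-subgroup $F\subset E$, surjecting onto $E^\f$, such
that $X/F$ has a $K$-point.
\end{pro}

\begin{proof}
Put $\Pi=E^\f(\bar k)$. The divisible groups $T(\bar k)$ and $T(\bar K)$
have the same torsion subgroup $\mu$, and the quotients
$M=T(\bar k)/\mu$ and $M'=T(\bar K)/\mu$ are $\Q$-vector spaces.

Consider first the $\Gamma_k$-equivariant exact sequence
\[
1\to M\to E(\bar k)/\mu\to\Pi\to1.
\]
It splits as a sequence of abstract groups, since $\Pi$ is finite and so
$H^2(\Pi,M)=0$. Its splittings form an affine space under the $\Q$-vector
space of cocycles $Z^1(\Pi,M)$. The group $\Gamma_k$ acts on this space
by the affine maps $\theta\mapsto\sigma\circ\theta\circ\sigma^{-1}$. The
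orbits are finite, because a splitting is determined by finitely many
points of $E(\bar k)$. By $(*)$ there is a $\Gamma_k$-equivariant
splitting $\theta$. The preimage $\Phi\subset E(\bar k)$ of $\theta(\Pi)$
is a $\Gamma_k$-stable subgroup satisfying
\[
E(\bar K)=T(\bar K)\,\Phi,\qquad T(\bar K)\cap\Phi=\mu.
\]

Consider next the action of $\Gamma_K$ on the set $X(\bar K)/\Phi$. Fix
$x_0\in X(\bar K)$. By the two equalities above, $t\mapsto x_0t\Phi$
identifies $M'$ with this set. For $\sigma\in\Gamma_K$, write
$\sigma(x_0)=x_0t_\sigma\varphi_\sigma$ with $t_\sigma\in T(\bar K)$ and
$\varphi_\sigma\in\Phi$. Then
\[
\sigma(x_0t\Phi)
=x_0\,t_\sigma\,\bigl(\varphi_\sigma\,\sigma(t)\,\varphi_\sigma^{-1}\bigr)\,\Phi,
\]
so $\sigma$ acts on $M'$ as a linear map followed by a translation. The
orbits are finite, as they already are in $X(\bar K)$. By $(*)$ there is
a fixed class $x\Phi$. This means that $\sigma(x)=xa_\sigma$ with
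$a_\sigma\in\Phi$ for all $\sigma\in\Gamma_K$.

Since $x$ has finitely many conjugates, there are only finitely many
elements $a_\sigma$. Choose a finite $\Gamma_k$-stable subset of $\Phi$
which contains them and surjects onto $\Pi$, and let $F$ be the group it
generates. The subgroup $F\cap\mu$ has finite index in $F$, so it is
finitely generated. It is also abelian and torsion, hence finite. Thus
$F$ is finite and $\Gamma_k$-stable, that is, a finite $k$-subgroup of
$E$. It surjects onto $E^\f$, and $xF$ is a $K$-point of $X/F$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof}

Here is the precise statement.

\begin{thm}[Lucchini Arteche]\label{main}
Let $V=G/H$, where $G$ is a connected linear group over a number field
$k$ and $H$ is any $k$-subgroup. There is a finite $k$-group $F$, which
is an extension of $H^\f$ by an abelian group, with the following
property: if $\SLn/F$ satisfies BM-WA for some embedding
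$F\hookrightarrow\SLn$, then $V$ satisfies BM-WA.
\end{thm}

\begin{proof}
After a change of acting group (step 0), we define $F$ (step 1), build
the diagram of the introduction (step 2) and approximate (step 3).

\paragraph*{Step 0: We may assume that $G=\tilde G\rtimes P$ as in Lemma \ref{fibers}.}
Replace $G$ by the cover of Lemma \ref{cover} and $H$ by its preimage.
This does not change $V$. It does not change $H^\f$ either, since the
kernel of the cover is connected.

\paragraph*{Step 1: The group $F$.}
The map $G/H^\ssu\to V$ is a right torsor under $H^\torf$. Let $X$ be its
generic fiber, a torsor over $K=k(V)$, and let $F\subset H^\torf$ be the
finite $k$-subgroup given by Proposition \ref{key}. It is an extension of
$H^\f$ by the abelian group $F\cap H^\tor$. Let $H_0\subset H$ be the
preimage of $F$, so that $H_0/H^\ssu=F$. The generic fiber of
$G/H_0\to V$ is $X/F$, and therefore has a $K$-point.

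\paragraph*{Step 2: The variety $W$.}
Take any embedding $F\hookrightarrow\SLn$ and write $\bar h$ for the
image in $\SLn$ of $h\in H_0$. Embed $H_0$ in $G\times\SLn$ by
$h\mapsto(h,\bar h)$. The two projections induce maps
\[
V=G/H\ \xleftarrow{\ p\ }\ W:=(G\times\SLn)/H_0\
\xrightarrow{\ q\ }\ B:=\SLn/F .
\]

The map $p$ factors through $W\to G/H_0$, which is a torsor under $\SLn$.
Since $H^1(K,\SLn)=1$, the $K$-point of step 1 lifts to $W$. Hence $p$
has a section $s:U\to W$ over a dense open subset $U\subset V$.

The map $q$ is an equivariant map between homogeneous spaces of
$G\times\SLn$ in characteristic $0$, so it is smooth. Since $H_0$
surjects onto $F$, the group $G$ is transitive on each geometric fiber of
$q$. An element $\gamma$ of $G$ fixes the class of $(g,a)$ if and only if
$(\gamma g,a)=(gh,a\bar h)$ for some $h\in H_0$, that is, if and only if
$\gamma\in gH^\ssu g^{-1}$. So Lemma \ref{fibers} applies to the fiber of
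$q$ over any point of $B(k)$.

\paragraph*{Step 3: Approximation.}
Suppose that $B$ satisfies BM-WA. By Lemma \ref{BM}(ii), it is enough to
approximate a family $(x_v)\in U(k_\Omega)^\Br$ by points of $V(k)$. Let
$S\subset\Omega$ be a finite set containing the archimedean places. For
$v\in S$, let $N_v\subset V(k_v)$ be an open neighborhood of $x_v$ and
let $N'_v\subset W(k_v)$ be its preimage under $p$.

The family $b_v:=q(s(x_v))$ lies in $B(k_\Omega)^\br$ by Lemma
\ref{BM}(i). For $v\in S$, the set $q(N'_v)$ contains $b_v$, and it is
open in $B(k_v)$ because $q$ is smooth. By our assumption on $B$, some
$b\in B(k)$ lies in $q(N'_v)$ for all $v\in S$. If $Y=q^{-1}(b)$, the
open subsets $Y(k_v)\cap N'_v$ of $Y(k_v)$, for $v\in S$, are then
nonempty. Lemma \ref{fibers} gives a point $w\in Y(k)$ lying in all of
them. The point $p(w)\in V(k)$ lies in $N_v$ for every $v\in S$.
\end{proof}

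\begin{rem}
The full force of Theorem \ref{borovoi} serves only to control the shape
of $F$. For the statement in the introduction, one could take for $H_0=F$
a finite subgroup of $H$ itself to which the generic $H$-torsor reduces
\cite[Cor.~18]{LA15}. The fibers of $q$ would be torsors under $G$, and
only the classical case of Theorem \ref{borovoi}, with trivial
stabilizers, would be needed. But the construction of such subgroups
involves the Weyl group of $H^\circ$, so it does not give Theorem
\ref{main}.
\end{rem}

\section{An unconditional result}\label{uncond}

In a recent preprint, Demeio proves BM-WA for homogeneous spaces of
semisimple simply connected groups with finite solvable geometric
stabilizers \cite[Thm.~1.1]{Dem26}. We record a consequence which shows
why the shape of $F$ matters. It rests on that preprint, and it follows
equally from the theorem as proved in \cite{LA}.

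\begin{cor}
Let $G$ be a connected linear $k$-group and $H$ a $k$-subgroup such that
$H^\f(\bar k)$ is solvable. Then $G/H$ satisfies BM-WA.
\end{cor}

\begin{proof}
The group $F$ of Theorem \ref{main} is an extension of $H^\f$ by an
abelian group, so $F(\bar k)$ is solvable and Demeio's theorem applies to
$\SLn/F$.
\end{proof}

\end{document}
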